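\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\begin{document}

\title[Canonical symplectic structures of threefolds]{Diffeomorphic algebraic threefolds which are not canonically symplectomorphic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective manifold with ample canonical bundle has a symplectic structure in the canonical class, well defined up to isotopy. We show that, from complex dimension three on, this structure is not determined by the smooth manifold and the canonical class.

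For all $n\geq 3$ and all $h$ we exhibit $h$ such manifolds of dimension $n$, no two of which are symplectomorphic, although they are related by diffeomorphisms preserving the canonical class and the homotopy class of the almost complex structure. For $n=3$ all their Gromov--Witten invariants in nonzero classes vanish. We tell them apart by the grading of the Floer homology of an infinite cover.

The corresponding question for surfaces is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective manifold with $K_X$ ample. The K\"ahler forms in the class $K_X$ form a convex set, which contains the normalized K\"ahler--Einstein form. By Moser's theorem they define a single symplectic structure, the \emph{canonical} one, which is constant under deformations of $X$ (cf.\ \cite{cat1}). We thus have implications
$$\mathrm{DEF}\ \Longrightarrow\ \mathrm{SYMPL}\ \Longrightarrow\ \mathrm{DIFF}$$
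between deformation equivalence, canonical symplectomorphism, and the existence of an oriented diffeomorphism preserving the canonical class.

Catanese and Wajnryb \cite{cw} proved that DIFF does not imply DEF, even for simply connected surfaces, and asked where SYMPL lies between the two. It is now known that SYMPL does not imply DEF. The Manetti surfaces are canonically symplectomorphic \cite{cat1}, and so are the two families of Horikawa surfaces with $K^2=16m$, by Akhmedov, Auroux and Katzarkov \cite{ak,aak}. In these cases the diffeomorphic surfaces turned out to be symplectomorphic. The other half of the problem is whether the canonical symplectic structure contains any information beyond the smooth one.

\medskip
\noindent{\bf Question.} \emph{Does {\rm DIFF} imply {\rm SYMPL}?}
\medskip

For surfaces this is Question 1 of \cite[Section 5]{cat2} and of \cite{clw}, and it is a special case of a question of Donaldson \cite{don}.

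In higher dimension, inequivalent symplectic structures with the same topological data go back to McDuff \cite{mcd} and Ruan \cite{ruan}, who used holomorphic spheres (see the survey \cite{sal}). However, on a threefold with $K_X$ ample the curves of any genus in a class $\beta$ of positive area have expected dimension $-K_X\cdot\beta<0$. So all Gromov--Witten invariants in nonzero classes vanish, for $X$ and for its finite covers. Two related kinds of examples do not bear on the Question. Those of Kharlamov and Kulikov \cite{kk} rest on the absence of a diffeomorphism matching the canonical classes, and the non-isotopic forms found by Smith and Ward \cite{sw} on Fano manifolds are symplectomorphic.

We answer the Question in the negative in every dimension $n\geq 3$.

\medskip
\noindent{\bf Main Theorem.} {\em Let $n\geq 3$ and $h\geq 2$. There are projective manifolds $Y_1,\dots,Y_h$ of dimension $n$, with ample canonical bundle, such that for $i\neq j$:
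\begin{itemize}
\item[(I)] there is an oriented diffeomorphism $Y_i\to Y_j$ which preserves the canonical class, and under which the two complex structures are homotopic as almost complex structures;
\item[(II)] $Y_i$ and $Y_j$ have deformation equivalent \'etale double covers;
\item[(III)] $Y_i$ and $Y_j$ are not canonically symplectomorphic.
\end{itemize}}
\medskip

In particular one closed $6$-manifold can carry arbitrarily many cohomologous K\"ahler--Einstein forms which are homotopic through nondegenerate forms, have the same Gromov--Witten invariants, and are pairwise not symplectomorphic. The theorem has two limitations: it does not reach $n=2$, the case in which the Question was asked, and the $Y_i$ are not simply connected.

The examples are explicit. We take a complete intersection surface $S$, with $K_S=rH$, on which a linear involution $g$ has finitely many fixed points: $k_+$ in one eigenspace and $k_-$ in the other. Under mild conditions (Definition \ref{adm}) we call $(S,g)$ \emph{admissible}. We put
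$$X(S,g)=(S\times C)/(g\times\iota),$$
where $C$ is a fixed curve of genus $3$ with a free involution $\iota$. Let $P$ be a fixed product of $n-3$ curves of genus $3$, so that $P$ is a point for $n=3$. The Main Theorem rests on the following two results.

\medskip
\noindent{\bf Theorem \ref{diff}.} {\em Let $(S,g)$, $(S',g')$ be admissible pairs of the same multidegree, with $k_++k_-=k'_++k'_-$. Then there is an oriented diffeomorphism $X(S,g)\to X(S',g')$ preserving the canonical class and the homotopy class of the almost complex structure.}

\medskip
\noindent{\bf Theorem \ref{nonsymp}.} {\em Let $(S,g)$, $(S',g')$ be admissible pairs with the same $r\geq 2n-3$. If $X(S,g)\times P$ and $X(S',g')\times P$ are canonically symplectomorphic, then $\{k_+,k_-\}=\{k'_+,k'_-\}$.}
\medskip

Example \ref{fam} provides $m+1$ admissible pairs $(S_j,g_j)$ of one multidegree, with the same sum $k_++k_-$ and different ratios $k_+/k_-\geq1$, and with $r\to\infty$ as $m\to\infty$. For large $m$ the manifolds $X(S_j,g_j)\times P$ therefore satisfy (I) and (III). They satisfy (II) because their double covers are $S_j\times C\times P$. The first case is that of multidegree $(2,3,3,6,10)$ in $\PP^7$, where $120$ fixed points can be distributed as $60+60$ or as $108+12$.

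The reason for the discrepancy is the following. The smooth type of $X(S,g)$ depends only on the action of $g$ on the homology of $S$, and this action remembers only $k_++k_-$. On the symplectic side, the fixed points of $g$ give periodic orbits in an infinite cover of $X(S,g)$. The Conley--Zehnder indices of the two kinds of orbits differ by $r$ modulo $2r$.

The tools are due to others. Signs attached to the fixed points of an involution appear in Atiyah and Bott \cite{ab}, and gradings modulo an integer were used by Seidel \cite{sei} to distinguish symplectic automorphisms. Kartal \cite{kar} distinguished open mapping tori of Weinstein domains by their wrapped Fukaya categories. Our use of non-contractible orbits of nested Hamiltonians is modelled on Biran, Polterovich and Salamon \cite{bps}.

The paper is organized as follows.

In section 2 we construct the surfaces and their involutions.

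In section 3 we find a normal form for the action of $g$ on cohomology, and we deduce Theorem \ref{diff}.

In section 4 we describe the infinite covers, and we compute areas and Chern numbers in them.

In section 5 we prove Theorem \ref{nonsymp}.

In section 6 we comment on the case of surfaces.

\section{The surfaces and their involutions.}

Let $V=V_+\oplus V_-$ be an orthogonal sum of Hermitian vector spaces, and let $g$ act on $V_\pm$ by $\pm1$. The fixed locus of $g$ in $\PP(V)=\PP^N$ is $\PP(V_+)\sqcup\PP(V_-)$. We denote by $H$ the hyperplane class, and by $\eta$ the Fubini--Study form representing it, which is $g$-invariant.

Recall that a smooth complete intersection surface $S\subset\PP^N$ of multidegree $(d_1,\dots,d_{N-2})$ is simply connected, and that $H$ is primitive in $H^2(S,\Z)$. Put $d=H^2=\prod d_i$, $r=\sum(d_i-1)-3$ and $w=\sum (d_i^2-1)-3$. The canonical class, Euler number and signature are
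\begin{equation}\label{chern}
K_S=rH,\qquad e(S)=\tfrac12 (r^2+w)d,\qquad \sigma(S)=-\tfrac13 wd .
\end{equation}

\begin{df}\label{adm}
Let $S\subset\PP(V)$ be a smooth $g$-invariant complete intersection surface. The pair $(S,g)$ is \emph{admissible} if
\begin{itemize}
\item $r$ is even and $r\geq4$;
\item the sets $F_\pm=S\cap\PP(V_\pm)$ are finite and nonempty, of cardinalities $k_\pm$, and $k:=k_++k_-\geq 6$.
\end{itemize}
We write $F=F_+\cup F_-$, and $\varepsilon(x)=\pm1$ for $x\in F_\pm$.
\end{df}

At a point $x\in F$ the involution acts by $-1$ on $T_xS$, and by $\varepsilon(x)$ on the fibre of $\hol(1)$.

\begin{lem}\label{exist}
Let $a_0,\dots,a_l$, $a'_1,\dots,a'_l$ be positive even integers, and let $b_1,\dots,b_p$, $b'_1,\dots,b'_q$ be positive odd integers. Suppose that $\dim V_+=l+p+2$ and $\dim V_-=l+q+2$. Let $S$ be defined by general invariant forms of degrees $a_i$, $b_i$ and general anti-invariant forms of degrees $a'_i$, $b'_i$. Then $S$ is a smooth surface, $r$ is even, and
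$$k_+=\prod a_i\prod b_i,\qquad k_-=\prod a_i\prod b'_i .$$
\end{lem}

\begin{proof}
There are $2l+1+p+q=N-2$ equations. An odd number of them have even degree, so $r$ is even. None of the linear systems has base points outside $\PP(V_+)\cup\PP(V_-)$. By Bertini's theorem the intersection is therefore transversal there.

The $l+1+p=\dim\PP(V_+)$ invariant forms restrict to general forms on $\PP(V_+)$, where they meet transversally in $\prod a_i\prod b_i$ points. The $l+q$ anti-invariant forms vanish on $\PP(V_+)$. At each of these points their differentials are general linear forms on the normal space of $\PP(V_+)$, which has dimension $l+q+2$. Hence all $N-2$ differentials are independent.

On $\PP(V_-)$ the forms which do not vanish identically are those of degrees $a_i$ and $b'_i$, and the same argument applies.
\end{proof}

\begin{ex}\label{fam}
Fix $m\geq 1$, and consider the even numbers
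$$u_j=3^{m+j}+3^{m-j},\qquad 0\leq j\leq m .$$
Let $(S_j,g_j)$ be the pair given by Lemma \ref{exist} for the following data.
\begin{itemize}
\item The $a_i$ are the number $2$ and the $m$ numbers $u_i$ with $i\neq j$.
\item The $a'_i$ are the number $u_j$ and $m-1$ copies of $2$.
\item All $b_i$ and $b'_i$ are equal to $3$, with $p=m+j$ and $q=m-j$.
\end{itemize}
For every $j$ the surface $S_j\subset\PP^{4m+3}$ is cut out by $m$ quadrics, $2m$ cubics and forms of degrees $u_0,\dots,u_m$. Moreover
$$k_++k_-=2\,u_0u_1\cdots u_m,\qquad k_+/k_-=9^j .$$
The pairs are admissible, since $r=5m-3+\sum(u_i-1)\geq16$. For $m=1$ we get the multidegree $(2,3,3,6,10)$, with $(k_+,k_-)=(60,60)$ and $(108,12)$.
\end{ex}

Let $B=C/\iota$, a curve of genus $2$. The threefold $X=X(S,g)$ is a fibre bundle over $B$ with fibre $S$, so that $\pi_1(X)=\pi_1(B)$. It is an \'etale quotient of $S\times C$, and so $K_X$ is ample. As canonical form we take the one induced by $r\eta+\omega_C$, where $\omega_C$ is the multiple of the hyperbolic area form which represents $K_C$.

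\section{Diffeomorphism of the threefolds.}

In this section we prove

\begin{teo}\label{diff}
Let $(S,g)$, $(S',g')$ be admissible pairs of the same multidegree, with $k=k'$. Then there is an oriented diffeomorphism $X(S,g)\to X(S',g')$ preserving the canonical class and the homotopy class of the almost complex structure.
\end{teo}

Since $r$ is even, $L=H^2(S,\Z)$ is an even unimodular lattice. We write $L^\pm$ for the eigenlattices of $g$, $U$ for the hyperbolic plane, and $E(2)$ for a lattice $E$ with its form doubled. We need two facts about an even nondegenerate lattice $Q$ with discriminant group $Q^*/Q$.

\begin{itemize}
\item[(L1)] Suppose that $Q$ is indefinite, of rank at least $3$, and that $Q^*/Q$ is generated by at most $\operatorname{rk}Q-2$ elements. Then $Q$ is determined by its rank, signature and discriminant form, and every automorphism of the discriminant form lifts to an isometry of $Q$ (Nikulin \cite[Theorem 1.14.2]{nik}).
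\item[(L2)] Suppose that $Q$ has a summand $U\oplus U$. Then two vectors $v,v'$ of the same square with $v\cdot Q=v'\cdot Q=\Z$ are related by an isometry which acts trivially on $Q^*/Q$ (Eichler's criterion, \cite[Proposition 3.3]{ghs}).
\end{itemize}

\begin{prop}\label{lattice}
Let $(S,g)$ be admissible. There is an isometry
$$L\cong E\oplus E\oplus U^{\oplus (k/2-1)}$$
under which $g$ exchanges the two copies of $E$ and fixes the copies of $U$, and $H$ is the vector $(1,d/2)$ of the first copy of $U$. Here $E$ is the indefinite even unimodular lattice of rank $(e(S)-k)/2$ and signature $\sigma(S)/2$.
\end{prop}

\begin{proof}
As a module over $\Z/2=\langle g\rangle$, the group $L$ is a sum of $t$ trivial modules, $t'$ sign modules and $\rho$ regular modules. By Smith theory (\cite[Proposition 2.4]{edm}), the even Betti numbers modulo $2$ of the nonempty fixed set add up to $t+2$, and the odd ones to $t'$. Hence
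$$t=k-2,\qquad t'=0,\qquad \rho=(e(S)-k)/2 .$$
Thus $L^-=(1-g)L$ has rank $\rho$, and $L^+$ has rank $\rho+k-2$. Both have discriminant group $L/(L^+\oplus L^-)\cong(\Z/2)^\rho$. As the fixed points are isolated, the $G$-signature theorem gives $\sigma(L^+)=\sigma(L^-)=\sigma(S)/2$. In particular $k$ is even.

For $v\in L$ the number $v\cdot gv$ is even. Indeed, we can represent $v$ by a surface which avoids $F$ and is transversal to its image, and then $g$ acts freely on the intersection. The identity
$$(v-gv)\cdot(v'-gv')=2\,(v\cdot v'-v\cdot gv')$$
now shows that $L^-=E(2)$ for an even lattice $E$. This lattice is unimodular, because $L^-$ has discriminant $\pm2^\rho$. By B\'ezout's theorem $k\leq 2d$, whereas (\ref{chern}) gives $e(S)-|\sigma(S)|>r^2d/2\geq 8d$. So $E$ is indefinite.

Consider the model lattice of the statement, with its involution. Its anti-invariant lattice is $E(2)$, which we identify with $L^-$. Since both $L$ and the model are even and unimodular, this identifies the discriminant forms of the two invariant lattices. These have the same rank and signature. By (L1) the identification lifts to an isometry of the invariant lattices. The two isometries glue to an equivariant isometry of $L$ with the model.

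It remains to move $H$. We claim that $H\cdot L^+=\Z$. If $H\cdot v=1$, then $H\cdot(v+gv)=2$. So it suffices to find an invariant class of odd degree. Let $\beta$ be a path in $S$ from a point of $F_+$ to a point of $F_-$, and let $\Delta$ be a $2$-chain with boundary $\beta-g\beta$. The Chern connection of $\hol(1)$ is $g$-invariant, and $g$ acts by opposite signs on the fibres over the two ends of $\beta$. Hence the holonomy around $\partial\Delta$ is $-1$, and $\int_\Delta\eta\in\frac12+\Z$. The invariant cycle $\Delta+g\Delta$ therefore has odd degree, which proves the claim.

Since $k\geq 6$, (L2) gives an isometry of $L^+$ which takes $H$ to $(1,d/2)$ and acts trivially on the discriminant group. Together with the identity of $L^-$ it extends to $L$.
\end{proof}

To pass from lattices to manifolds we use two known theorems.

\begin{itemize}
\item[(D1)] Let $S$ be a complete intersection surface of general type. Every isometry of $H^2(S,\Z)$ which fixes $H$ and preserves the orientation of the maximal positive definite subspaces lies in the monodromy group. In particular it is induced by a diffeomorphism (Ebeling and Beauville, \cite{ebe,bea}).
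\item[(D2)] Let $\psi$ be an oriented diffeomorphism of a closed simply connected $4$-manifold $S$ which acts trivially on homology. Then $\psi$ is pseudo-isotopic to the identity, that is, some diffeomorphism of $S\times[0,1]$ is the identity on $S\times 0$ and $\psi$ on $S\times1$ (Kreck \cite[Theorem 1]{kre}; see also \cite{qui}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{diff}]
The surfaces are deformation equivalent, so some oriented diffeomorphism $f_0:S\to S'$ preserves $H$. By Proposition \ref{lattice} there is an isometry $\lambda:L'\to L$ which preserves $H$ and conjugates $g'$ to $g$.

The reflection in the vector $(1,1)$ of the second copy of $U$ commutes with $g$, fixes $H$, and reverses the orientation of the maximal positive subspaces. After composing $\lambda$ with it if necessary, we can apply (D1) to $\lambda\circ(f_0^*)^{-1}$. We obtain an oriented diffeomorphism $f:S\to S'$ with $f^*=\lambda$. Identify $S'$ with $S$ by $f$. Then $\psi=g'g^{-1}$ acts trivially on homology.

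The double cover $C\to B$ is dual to a nonseparating simple closed curve. Let $B_0$ be the result of cutting $B$ along it, and let $\delta_0(t)$, $\delta_1(t)$ be the two boundary circles. Then $X=X(S,g)$ is obtained from $S\times B_0$ by the glueing
$$(x,\delta_0(t))\sim(gx,\delta_1(t)),$$
and $X'=X(S',g')$ is obtained in the same way from $g'$.

Let $\Psi$ be a pseudo-isotopy as in (D2), which we may take to be a product near both ends. Let $[0,1]\times S^1$ be a collar of $\delta_1=\{1\}\times S^1$. The map $\Psi\times\mathrm{id}_{S^1}$, extended by the identity, is a diffeomorphism of $S\times B_0$ which turns the first glueing into the second. It induces an oriented diffeomorphism $G:X\to X'$ which equals $f$ on one fibre.

As $S$ is simply connected, the sequence
$$0\to H^2(B,\Z)\to H^2(X,\Z)\to H^2(S,\Z)$$
is exact. So $H^2(X,\Z)$ is torsion free, and $G^*K_{X'}=K_X+\nu[S]$ for some integer $\nu$. Taking cubes, we get $K_{X'}^3=K_X^3+3\nu K_S^2$. But $K_X^3=6K_S^2=K_{X'}^3$, whence $\nu=0$.

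Finally, almost complex structures on an oriented $6$-manifold correspond, up to homotopy, to sections of a bundle with fibre $SO(6)/U(3)=\PP^3$. The only obstruction to a homotopy between two sections lies in $H^2(X,\Z)$, and its double is the difference of the first Chern classes. In our case it therefore vanishes.
\end{proof}

\section{The infinite covers.}

Fix $n\geq3$, and let $\omega_P$ be a canonical form on the product $P$ of $n-3$ curves of genus $3$. To an admissible pair we attach the open symplectic manifold
$$W=W(S,g)=\bigl(S\times P\times\R\times\R\bigr)\big/\,(x,p,\theta,s)\sim(gx,p,\theta+1,s),$$
$$\omega=r\eta+\omega_P+ds\wedge d\theta .$$
The function $s:W\to\R$ is proper, and $\pi_1(W)=\Z\times\pi_1(P)$. For $x\in F$ and $p\in P$ we have a loop
$$\ell_{x,p}(t)=[x,p,t,0],\qquad 0\leq t\leq1 .$$
All these loops lie in one free homotopy class $\alpha$, a generator of the factor $\Z$.

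\begin{lem}\label{lift}
Suppose that $X(S,g)\times P$ and $X(S',g')\times P$ are canonically symplectomorphic. Then there is a symplectomorphism $\Phi:W\to W'$ such that $\Phi_*\alpha=\alpha'$, and such that $s'\circ\Phi\to\pm\infty$ as $s\to\pm\infty$.
\end{lem}

\begin{proof}
The given symplectomorphism induces an automorphism of $\pi_1(B)\times\pi_1(P)$. This group has trivial centre, so its indecomposable direct factors are unique as subgroups. Only one of them has genus $2$. Hence the automorphism preserves both $\pi_1(B)$ and $\pi_1(P)$.

Choose $\gamma\in\pi_1(B)$ with monodromy $g$, and let $\gamma'$ be its image. By Proposition \ref{lattice}, $\gamma$ acts nontrivially on the second homotopy group, which is $H_2(S,\Z)$. The same then holds for $\gamma'$, so $\gamma'$ has monodromy $g'$.

The cover of $B$ belonging to $\langle\gamma\rangle$ is a complete hyperbolic annulus. In Fermi coordinates $(y,\theta)\in\R\times\R/\Z$ about the closed geodesic of $\gamma$, its area form is a positive multiple of $d(\sinh y)\wedge d\theta$. So the cover of $X(S,g)\times P$ belonging to $\langle\gamma\rangle\times\pi_1(P)$ is symplectomorphic to $W$, with $\gamma$ corresponding to $\alpha$. The same holds for $\gamma'$ and $W'$. The symplectomorphism lifts to $\Phi:W\to W'$, with $\Phi_*\alpha=\alpha'$ and $\Phi^*[d\theta']=[d\theta]$.

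Orient $Z=\{s=0\}$ as the boundary of $\{s\leq0\}$, and $Z'\subset W'$ similarly. Then $\Phi_*[Z]=\pm[Z']$, according as $\Phi$ preserves or exchanges the two ends. The integrals of $d\theta\wedge\omega^{n-1}$ over $Z$ and of $d\theta'\wedge(\omega')^{n-1}$ over $Z'$ are both positive, so the sign is $+$.
\end{proof}

We have $TW=\mathcal{S}\oplus TP\oplus\C$, where $\mathcal S$ is induced by $TS$. Since $g$ acts trivially on $\Lambda^2T_xS$ for $x\in F$, a constant vector gives a trivialization of $\det TW$ along $\ell_{x,p}$. We call it the \emph{natural} one. The next lemma is the place where the sign $\varepsilon$ becomes visible.

\begin{lem}\label{area}
Let $x,x'\in F$, and let $u$ range over the cylinders in $W$ from $\ell_{x,p}$ to $\ell_{x',p'}$.
\begin{itemize}
\item[(a)] The set of areas $\omega(u)$ is $r\Z$ if $\varepsilon(x)=\varepsilon(x')$, and $\frac r2+r\Z$ otherwise.
\item[(b)] The first Chern number of $TW$ on $u$, relative to the natural trivializations, is $-\omega(u)$.
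\end{itemize}
\end{lem}

\begin{proof}
The projection of $u$ to $P$ is constant on each boundary circle, and $\pi_2(P)=0$. So $P$ contributes neither to the area nor to the Chern number. Also $ds\wedge d\theta=d(s\,d\theta)$ has integral zero on $u$. Thus $\omega(u)=r\int_u\eta$.

The bundle $\hol_S(1)$ with its invariant connection induces a line bundle $\mathcal L$ on $W$, with Chern form $\eta$ and with holonomy $\varepsilon(x)$ along $\ell_{x,p}$. Hence $\int_u\eta$ lies in $\Z$ if $\varepsilon(x)=\varepsilon(x')$, and in $\frac12+\Z$ otherwise. As $H$ is primitive and $S$ is simply connected, we can change $\int_u\eta$ by any integer by adding a sphere to $u$. This proves (a).

An isomorphism $K_S\cong\hol_S(r)$ is unique up to a scalar, so it commutes with $g$ up to sign. At a fixed point $g$ acts trivially on both fibres, because $r$ is even. So the isomorphism is equivariant, and $\det\mathcal S\cong\mathcal L^{-r}$. The natural trivializations are parallel for the resulting connection on $\det\mathcal S$. The relative Chern number is therefore $-r\int_u\eta$.
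\end{proof}

\section{Floer homology and the numbers $k_\pm$.}

We now come to

\begin{teo}\label{nonsymp}
Let $(S,g)$, $(S',g')$ be admissible pairs with the same $r\geq 2n-3$. If $X(S,g)\times P$ and $X(S',g')\times P$ are canonically symplectomorphic, then $\{k_+,k_-\}=\{k'_+,k'_-\}$.
\end{teo}

We have no control over the map $\Phi$ of Lemma \ref{lift} near infinity. We shall therefore use only a compact part of $W$, and embed it in a closed manifold.

Let us first recall what we need from Floer theory. Let $(T,\omega)$ be a closed symplectic manifold of dimension $2n$ with $c_1(\pi_2(T))\subset r\Z$ and $r\geq n-2$. Such a manifold is weakly monotone, so the construction of \cite{hs} applies. For non-contractible loops and the action filtration see \cite{bh,bps,gg}. We use coefficients in $\Z/2$.

Fix a free homotopy class $\alpha$, a loop $\ell_0$ in it, and a trivialization of the tangent bundle along $\ell_0$. A \emph{capping} of a loop $z$ in the class $\alpha$ is a cylinder $u$ from $\ell_0$ to $z$. Two cappings are identified if $\omega$ and $c_1$ vanish on their difference. For a Hamiltonian $f:S^1\times T\to\R$ the action is
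$$\A_f(z,u)=\int_0^1 f(t,z(t))\,dt-\omega(u).$$
An \emph{orbit} will mean a $1$-periodic orbit in the class $\alpha$. Suppose that all orbits of $f$ are nondegenerate, and let $I$ be a bounded half-open interval. The capped orbits with action in $I$ generate a complex, graded by the Conley--Zehnder index, with homology $HF^I_*(f)$. The energy of a Floer trajectory is the difference of the actions of its ends. We use the following standard properties.

\begin{itemize}
\item[(F1)] For $f\geq f'$ there is a continuation map $HF^I_*(f)\to HF^I_*(f')$, and these maps are compatible with composition. For a constant $\epsilon>0$ one has $HF^I_*(f-\epsilon)=HF_*^{I+\epsilon}(f)$, and the map for $f\geq f-\epsilon$ is the one induced by shifting the interval.
\item[(F2)] Suppose instead that the orbits of $f$ form finitely many closed Morse--Bott manifolds $\Sigma$, and choose a Morse function on each. There are arbitrarily $C^\infty$-small perturbations of $f$, supported near these orbits, whose orbits are nondegenerate and correspond to the critical points. A critical point of Morse index $i$ has degree $\mu(\Sigma,u)+i$, where the integer $\mu(\Sigma,u)$ is determined by the linearized flow and the capping. For small perturbations, the trajectories with energy below a fixed positive bound stay near a single $\Sigma$, and the complex they define computes $H_*(\Sigma,\Z/2)$ (Po\'zniak \cite{poz}; see also \cite[Section 5.2]{bps}).
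\end{itemize}

We return to $W$. We take $\ell_0=\ell_{x_0,p_0}$ with $x_0\in F_+$, with a trivialization whose determinant is the natural one. Fix a smooth function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\chi''>0$ on $(0,\frac12)$ and $\chi''<0$ on $(\frac12,1)$. For $c\geq2$ and $\tau\in\R$ put
$$f_\tau=c\,\chi(s-\tau).$$
Its Hamiltonian vector field is $c\chi'(s-\tau)\,\partial_\theta$. The equation $c\chi'=1$ has exactly two solutions $s_0<s_1$, both in $(0,1)$, and
\begin{equation}\label{height}
0<c\chi(s_0)<1,\qquad c-1<c\chi(s_1)<c .
\end{equation}
So the orbits of $f_\tau$ form the families
$$\Sigma^i_x=\bigl\{t\mapsto[x,p,\theta+t,\tau+s_i]\bigr\}\cong P\times S^1,\qquad x\in F,\quad i=0,1 .$$
We call them \emph{lower} for $i=0$ and \emph{upper} for $i=1$. They are Morse--Bott, because $dg=-1$ on $T_xS$ and $\chi''(s_i)\neq0$. Up to homotopy, a capping in $W$ consists of a cylinder $u$ from $\ell_0$ to $\ell_{x,p}$, followed by the straight cylinder in the $s$-direction.

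\begin{lem}\label{index}
For this capping,
$$\A(\Sigma^i_x,u)=c\chi(s_i)-\tau-s_i-\omega(u),\qquad \mu(\Sigma^i_x,u)=\mu_i+2\kappa\,\omega(u).$$
Here $\mu_i$ does not depend on $x$, $\tau$ or $c$, and $\kappa=\pm1$ depends only on the convention for the index.
\end{lem}

\begin{proof}
The first formula is immediate. For the second, choose a unitary basis of $T_xS$ and rotate it by $\operatorname{diag}(e^{\pi\sqrt{-1}\,t},e^{-\pi\sqrt{-1}\,t})$. This trivializes $\mathcal S$ along the orbit, with the natural determinant. In this trivialization the linearized flow is the sum of a path of rotations independent of $x$, the identity of $TP$, and a shear whose sign is that of $\chi''(s_i)$. Its index $\mu_i$ therefore depends only on $i$. Passing to the trivialization given by the capping changes the index by twice the relative Chern number, which is computed in Lemma \ref{area}(b).
\end{proof}

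We apply (F2) with a perfect Morse function on $P\times S^1$. Let $v_q$ be the number of the resulting generators of degree $q$ which come from lower families capped in $W$. By Lemmas \ref{area}(a) and \ref{index}, these generators fall into \emph{blocks} indexed by $j\in\Z$, defined by $2\kappa\,\omega(u)=jr$. The $j$-th block occupies the degrees
\begin{equation}\label{block}
\mu_0+jr\ \leq\ q\ \leq\ \mu_0+jr+2n-5 .
\end{equation}
It comes from $F_+$ for even $j$ and from $F_-$ for odd $j$, and all its members have the same unperturbed action. Hence $v_q$ has period $2r$, and in $\Z[t]/(t^{2r}-1)$ we have
\begin{equation}\label{poincare}
\sum_{q=0}^{2r-1}v_q\,t^q=t^{\mu_0}\,(k_++k_-t^{r})\,(1+t)\,(1+6t+t^2)^{n-3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonsymp}]
Identify $W'$ with $W$ by Lemma \ref{lift}. Then $s'$ is a second proper function on $W$, and we put $f'=c\,\chi(s')$. The preceding discussion applies to $f'$. Replacing the reference loop of $W'$ by $\ell_0$ changes actions and degrees by constants independent of $c$. So the corresponding numbers $v'_q$ satisfy (\ref{poincare}) with $k'_\pm$ and some integer $\mu'_0$. We shall show that $v_q\leq v'_q$ for $0\leq q<2r$.

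\medskip
{\bf STEP I. Choice of the constants.}

Since $s$ and $s'$ tend to $\pm\infty$ together, there are $a<b$ with
$$\{s'\geq0\}\subset\{s>a+1\},\qquad \{s\geq b\}\subset\{s'>1\}.$$
Then $f_a\geq f'\geq f_b$ for every $c$.

Let $D=\{-1,0,\dots,2r\}$. Consider the capped families of $f'$, or of $f_\tau$ with $a\leq \tau\leq b$, which contribute a generator with degree in $D$. By Lemma \ref{index} the areas $\omega(u)$ of their cappings are bounded independently of $c$. By (\ref{height}) there is therefore an $R\geq1$, independent of $c$, such that
$$|\A|<R\ \text{ for the lower ones},\qquad |\A-c|<R\ \text{ for the upper ones}.$$
We fix $c=4R$ and a number $\Lambda>\max(8R,\,b-a+3)$.

\medskip
{\bf STEP II. Passage to a closed manifold.}

Let $T$ be the quotient of $W$ by the translation $s\mapsto s+\Lambda$. It is closed and $\pi_2(T)=\pi_2(S)$, so $c_1(\pi_2(T))=r\Z$.

Consider our Hamiltonians on the fundamental domain $a\leq s\leq a+\Lambda$. On $b+1\leq s\leq a+\Lambda$ they are all equal to $c$. We replace them there by one non-increasing function of $s$, which goes from $c$ to $0$ and is constant near both ends. They now define Hamiltonians on $T$. No orbit in the class $\alpha$ has been created, because $\theta$ does not increase along the flow in the modified region.

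A capping in $T$ lifts to a capping in $W$ of a translate of the orbit. Translation by $\Lambda$ preserves the degree and changes the action by $\Lambda$. So the capped orbits in $T$ are those described above, together with copies of them of the same degree whose actions are shifted by nonzero multiples of $\Lambda$.

Now perturb $f_a$ and $f'$ as in (F2), and perturb $f_\tau$ by the translate of the perturbation of $f_a$. The perturbations are supported where the Hamiltonian lies strictly between $0$ and $c$ and has positive derivative in $s$, respectively $s'$. If they are small, then $f_\tau$ is still non-increasing in $\tau$, and still $f_a\geq f'\geq f_b$.

Put $I=(-2R,2R]$. By the choice of $c$ and $\Lambda$, the following holds for $f'$ and for every $f_\tau$.

\medskip
\noindent$(*)$ \emph{In degrees belonging to $D$, no generator has $R\leq|\A|\leq3R$, and those with $|\A|<R$ are exactly the lower generators counted by $v'_q$, respectively $v_q$.}
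\medskip

In particular $\dim HF^I_q(f')\leq v'_q$ for $0\leq q<2r$.

\medskip
{\bf STEP III. The homology of $f_a$.}

We claim that $\dim HF_q^I(f_a)=v_q$ for $0\leq q<2r$. Consider a trajectory between two generators with actions in $I$ and consecutive degrees in $D$. Since $r\geq 2n-3$, it follows from (\ref{block}) that they lie in the same block. Their unperturbed actions are then equal, so the energy is as small as we like if the perturbation is small enough. By (F2) the trajectory belongs to the local complex of a single family. That complex has zero differential, because the Morse function is perfect. This proves the claim.

\medskip
{\bf STEP IV. Comparison.}

Let $a\leq\tau<\tau'\leq b$ be so close that $f_\tau\geq f_{\tau'}\geq f_\tau-\frac R2$. By (F1), the composition
$$HF^I_q(f_\tau)\to HF^I_q(f_{\tau'})\to HF^I_q\bigl(f_\tau-\tfrac R2\bigr)=HF_q^{I+R/2}(f_\tau)$$
is induced by the shift of the interval. For $0\leq q<2r$ this shift does not change the complex in degrees $q-1,q,q+1$, by $(*)$. So the composition is an isomorphism, and its first map is injective.

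Subdividing $[a,b]$, we see that $HF^I_q(f_a)\to HF^I_q(f_b)$ is injective. This map factors through $HF^I_q(f')$. Therefore
$$v_q=\dim HF^I_q(f_a)\leq\dim HF^I_q(f')\leq v'_q\qquad(0\leq q<2r).$$

Summing over $q$ and using (\ref{poincare}) at $t=1$, we get $k\leq k'$. By symmetry $k=k'$, and hence $v_q=v'_q$ for all $q$. Now evaluate (\ref{poincare}) at $t=e^{\pi\sqrt{-1}/r}$, where $t^r=-1$, and where neither $1+t$ nor $1+6t+t^2$ vanishes. Taking absolute values gives $|k_+-k_-|=|k'_+-k'_-|$. Together with $k=k'$ this proves the theorem.
\end{proof}

As explained in the introduction, the Main Theorem follows.

\section{Final comments: surfaces.}

The argument has a consequence for the surfaces of Example \ref{fam}. The diffeomorphisms $S_j\to S_0$ used in section 3 come from parallel transport in a family of polarized surfaces, so they can be taken to be symplectic. We thus obtain $m+1$ symplectic involutions of the canonical symplectic manifold $S_0$. They are pseudo-isotopic to each other, and each is holomorphic for some compatible complex structure.

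No two of them are conjugate in the symplectic mapping class group. Indeed, a symplectic isotopy of $S_0$ is Hamiltonian. Its suspension would give a symplectomorphism $W\to W'$ as in Lemma \ref{lift}, with $n=3$, and such a map is all that the proof of Theorem \ref{nonsymp} uses.

The construction cannot simply be repeated one dimension lower. It exploits the gap between pseudo-isotopy and symplectic isotopy for the fibre, and for a curve there is no such gap. It also needs an infinite cover. So the Question remains open for surfaces, and we do not know the answer for simply connected threefolds.

\end{document}
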